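# Polynomial Inapproximability in Three Dimensions: Convex Decomposition and Surface Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two classical problems in $\mathbb R^3$: partitioning a polyhedron into the fewest convex pieces, and separating two nested polyhedra by a surface with the fewest triangles. Their two-dimensional counterparts have good approximation algorithms. We prove that both problems are NP-hard to approximate within $n^{1/4-\varepsilon}$, for every $\varepsilon>0$, even if each input polyhedron is homeomorphic to a ball.

## 1 Introduction

Many geometric algorithms need their input to be convex, or to be bounded by few faces. A complicated solid is therefore first cut into convex parts or replaced by a coarser one, and all later work depends on the size of the result. For polygons and terrains, this size can be kept close to the minimum. We show that for general solids it cannot.

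### 1.1 Polyhedron Decomposition Problem

Convex decompositions are used in collision detection, motion planning and mesh generation.

**Convex Decomposition Problem:** Given a polyhedron $P\subset\mathbb R^3$ with $n$ faces, write $P$ as a union of as few convex polytopes with disjoint interiors as possible. The pieces may have vertices anywhere. We denote the minimum by $K(P)$.

In the plane, Chazelle and Dobkin [8] solved this problem in polynomial time for simple polygons. With holes it is NP-hard [13], but Hertel and Mehlhorn [12] gave a 4-approximation. For cuts along diagonals, Bandyapadhyay, Bhowmick and Varadarajan [4] obtained a quasi-polynomial time approximation scheme, using the separator technique of Adamaszek, Har-Peled and Wiese [2].

In three dimensions, Chazelle [7] showed that a quadratic number of pieces is always sufficient and sometimes necessary. This worst-case bound does not compare the output with $K(P)$. Exact optimization is NP-hard [13], and so are related problems on triangulations without added vertices [5, 17]. Recently, Aamand et al. [1] proved logarithmic inapproximability for a different problem, in which the pieces must be small but need not be convex. We know of no earlier result that rules out a constant-factor approximation of $K(P)$.

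### 1.2 Surface Approximation Problem

The permitted error in simplifying a surface can be described by an inner and an outer solid.

**Surface Approximation Problem:** Given polyhedra $A\subset\operatorname{int}B$ with $n$ faces in total, find a polyhedron $Z$ with $A\subseteq Z\subseteq B$ whose boundary is triangulated with as few triangles as possible. The genus of $Z$ is not restricted.

The problem is NP-hard even for convex $A$ and $B$ [10]. In that case Mitchell and Suri [15] gave a logarithmic approximation, which was improved by Clarkson [9] and then to a constant by Brönnimann and Goodrich [6]. For sampled terrains, Agarwal and Suri [3] gave a logarithmic approximation, and [4] gives a constant factor in quasi-polynomial time. Approximating general surfaces is on Mitchell and O'Rourke's list of open problems [14].

### 1.3 Our Results

For both problems, we prove that it is NP-hard to distinguish an optimum of at most $n^{3/4+\varepsilon}$ from an optimum of at least $n^{1-\varepsilon}$. Thus the guarantees above have no analogue for general polyhedra. This includes the quasi-polynomial ones, unless NP has quasi-polynomial time algorithms. Our inputs are topological balls, the counterpart of the simple polygons for which convex decomposition is easy.

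A local gadget can usually be repaired with a few extra pieces, so a large gap needs a different mechanism. We place a miniature copy of a 3-SAT formula at every point of a $t\times t\times t$ lattice. Each copy consists of *ports*, and each port must be touched by about $t$ pieces. A cheap solution therefore uses long pieces, each serving many ports along a line. The directions of these pieces encode truth values, and inconsistent directions make two pieces cross. A satisfiable formula costs about $t^3$ pieces, and an unsatisfiable one about $t^4$.

The main difficulty is that a decomposition must fill the solid exactly, whichever directions are chosen. We handle this with an aperture whose surroundings can be sliced in three different ways.

Some ingredients have precedents. Saddle surfaces go back to Chazelle's lower bound [7], and lattices of long objects appear in the lower bounds of Paterson and Yao [16]. The polygon in our aperture is of the kind called a $U$-polygon in discrete tomography [11].

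## 2 Convex Decomposition

Let $\Phi$ be a 3-SAT formula with $m$ variables and clauses in total, and let $t\ge m^{10}$ be a large integer. Asymptotic notation refers to $t\to\infty$ and hides absolute constants. We use the scales
$$R=t^{-10},\qquad \kappa=t^{-30},\qquad \kappa'=t^{-50},\qquad w=t^{-70},\qquad \rho=t^{-140}.$$

### 2.1 A Lattice of Ports

This subsection serves both reductions. Write points as $(q,z)$ with $q\in\mathbb R^2$, and put
$$d_0=(1,1),\quad d_1=(1,-1),\quad d_2=(-1,3),\quad d_3=(1,0),\quad d_4=(0,1),\quad g=(1,-2).$$
Note that $\det(d_i,g)<0$ for all $i$.

Each variable and each clause of $\Phi$ receives an *anchor* in $[0,10^{-4}]^2$. Through it we draw lines in prescribed directions $d_i$, called *traces*. We require that the traces be distinct, that no anchor lie on a trace of another anchor, and that no three traces meet except at an anchor. Each new anchor must avoid $O(m^2)$ lines, so the anchors can be chosen greedily with a common denominator $O(m^2)$.

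The reductions use $\Theta(m)$ *grids*. A grid $S$ has a base point $(q_S,z_S)$ and a set of directions $(d,\sigma)$. Here $d$ is the direction of a trace through $q_S$, and the *slope* $\sigma$ is $0$ or $\pm1$. The points $q_S$ will be distinct, within $10^{-2}$ of the origin, and have a common denominator at most $t$ that they share with the anchors.

The *ports* of $S$ are the points $(q_S,z_S)+j$, with *index* $j\in\{0,\dots,t-1\}^3$. The *lines* of $S$ pass through its ports in its directions. There are $O(t^2)$ of them, and each lies over an integer translate of a trace.

**Lemma 1.** *We can choose distinct heights $z_S=O(mt^{-2})$ so that (a) no port lies on a line of another grid, and (b) lines of different grids meet only if they lie over the same translate of the same trace and have different slopes. Any two ports or lines that are disjoint are at distance $\Omega(t^{-3})$.*

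*Proof.* Distinct traces have no common integer translate, because they pass close to the origin. The directions are bounded integer vectors. Hence, for two grids $S,S'$, a violation of (a) or (b) forces $z_S-z_{S'}$ into one of $O(1)$ residues modulo 1. Choose the heights greedily among the first $O(m)$ multiples of $t^{-2}$. All base points then have a common denominator at most $t^3$, which gives the distance bound. ∎

**Screens.** We surround each port $\nu$ with plates that block the view except along its lines.

Take the surface of $[-1,1]^3$. Delete the open $\ell_\infty$-balls of radius $R$ around the points where the directions of the grid, and their opposites, leave the cube. Cover the rest with $O(1)$ axis-parallel rectangles that avoid these balls and have sides $\Omega(1)$. Enlarge each rectangle by $R/2$ within its plane. Scale the $i$-th rectangle by $iR$, move the origin to $\nu$, and thicken the rectangle by $R^3$.

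The resulting plates are pairwise disjoint. They lie within $O(R)$ of $\nu$ and at distance $\Omega(R^2)$ from every line. A ray that starts within $o(R^2)$ of $\nu$ meets the interior of a plate, unless it makes an angle $O(R)$ with a line through $\nu$.

Each port will have a *core*, a set within $o(R^2)$ of it. A convex set *touches* a port if it meets its core. It *threads* $\nu$ if it touches $\nu$ and also touches ports on both sides of $\nu$ along some line.

**Lemma 2.** *Consider $K$ convex sets that avoid the interiors of the plates.*

*(a) The ports touched by any one set lie on one line of one grid.*

*(b) If every port is touched by at least $k$ sets and $2K<kt^3$, then for some index $j$, all ports of index $j$ are threaded.*

*Proof.* Suppose that a set touches $\nu$ and $\nu'$. The segment between the two cores passes the plates of $\nu$, so $\nu'$ is within $O(Rt)$ of a line through $\nu$. By Lemma 1, $\nu'$ lies on this line and belongs to the same grid.

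Suppose that the set also touches a port $\nu''$ off this line. It then contains a triangle with one corner in each of the three cores. The segments from the corner at $\nu$ to the opposite side have length $\Omega(1)$. Their direction moves continuously from near one line through $\nu$ to near another, so one of them enters a plate. This contradiction proves (a).

By (a), a set threads all but at most two of the ports it touches. So at most $2K/k<t^3$ ports are unthreaded, and some index has none. ∎

**Wiring.** To obtain balls, we must connect the obstacles. Each reduction puts a gadget at every port. From it, one or two straight *leads* extend to $\ell_\infty$-distance $R/2$, in fixed directions (up to $o(1)$) other than those of the lines.

Magnified by $1/R$, the plates, leads and lines around a port tend to one of finitely many configurations. Each consists of disjoint rectangles together with segments and lines through the origin. Its complement is connected, and remains so when arcs are removed. For each configuration we can therefore fix disjoint polygonal arcs that avoid the lines. They join the center of each plate, and the tip of each lead, to a prescribed one of two vertical lines. These two lines are at horizontal offsets $\pm c_0g$, where the constant $c_0$ is large enough to clear the plates. For large $t$, the same arcs serve at every port after their first segments are adjusted.

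The ports of a grid that lie above one another form a *column*. They share the two vertical lines, which we call *buses*. A bus stays at distance $\Omega(R)$ from all lines of all grids, since $g$ is parallel to no trace. It misses the obstacles of other columns, since the $q_S$ are distinct. We thicken the leads, arcs and buses that we use into *rods* of width $\rho$. This adds $O(1)$ faces per port.

### 2.2 An Aperture

Here we use coordinates $(p,\xi)$ with $p=(x,y)$. Consider the directions
$$u_1=(1,0),\quad u_2=(0,1),\quad u_3=(3,1),\quad u_4=(1,1),$$
and the linear forms $\ell_1=y$, $\ell_2=x$, $\ell_3=x-3y$, $\ell_4=x-y$, so that $\ell_i(u_i)=0$. On the ellipse $x^2+3y^2=1$ we have
$$6y^2-2x^2\;=\;12\ell_1^2-2\;=\;2-4\ell_2^2\;=\;\ell_3^2-3\ell_4^2. \tag{1}$$

Exchanging the ends of the chords parallel to $u_i$ is a linear involution with a rational matrix. After $y$ is stretched by $\sqrt3$, the four involutions are reflections in mirrors at multiples of $30^\circ$. They generate a dihedral group of order 12.

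On an arc between consecutive mirrors of this group, choose $t$ rational points with gaps $\Theta(1/t)$, including the gaps to the ends of the arc. Let $\Omega\subset[-1,1]^2$ be the convex hull of their $12t$ images. Its edge lengths and exterior angles are $\Theta(1/t)$.

Draw the lines parallel to $u_i$ through the vertices of $\Omega$. Consecutive lines bound the *$u_i$-strips*. By symmetry, each line meets the ellipse only at vertices, so every edge lies in a single strip. On each strip take the affine function that equals $\ell_i^2$ on its two sides, and let $\varphi_i$ be the maximum of these functions. Then $\varphi_i$ is convex, $O(1)$-Lipschitz, and affine on each $u_i$-strip.

We define three *options*:

| Option | Interface $\zeta$ | Lower direction | Upper direction |
|---|---|---|---|
| 1 | $12\varphi_1-2$ | $u_1$ | none |
| 2 | $2-4\varphi_2$ | none | $u_2$ |
| 3 | $\varphi_3-3\varphi_4$ | $u_3$ | $u_4$ |

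In each option, $\zeta$ is concave on every strip of the lower direction and convex on every strip of the upper direction. Where the table says "none", the property holds on the whole plane.

All three interfaces are affine on each edge of $\Omega$, so by (1) they agree on $\partial\Omega$. Their common graph over $\partial\Omega$ is the *rim*.

For an edge $e$, let $h_e$ be an affine function with $O(1)$ coefficients that agrees with the rim over $e$. Let $\lambda_e$ be the affine function that is $0$ on $e$ and $1$ at the origin. Put
$$F=\min\Big\{\min_e\,(h_e+t^3\lambda_e),\ t^6(2-\|p\|_\infty)\Big\},$$
$$G=\max\Big\{\max_e\,(h_e-t^3\lambda_e),\ -t^6(2-\|p\|_\infty)\Big\}.$$
Thus $F$ is concave and $G$ is convex.

**Lemma 3.** *(a) For each option, $G<\zeta<F$ in the interior of $\Omega$, and $F<\zeta<G$ outside $\Omega$.*

*(b) If $\|p\|_\infty\ge3$, then $F=-G=t^6(2-\|p\|_\infty)$.*

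*(c) Let $\Gamma_e$ be the cone from the origin over the middle third of $e$. On $(\Gamma_e\setminus\Omega)\cap[-3,3]^2$, and near the midpoint of $e$, the inner minimum in $F$ and the inner maximum in $G$ are attained by $e$.*

*Proof.* The function $h_e-\zeta$ is $O(1)$-Lipschitz and vanishes on $e$. For $p\in\Omega$, the bound on the exterior angles gives $\operatorname{dist}(p,e)=O(t)\lambda_e(p)$. Hence $|h_e-\zeta|<t^3\lambda_e$ in the interior of $\Omega$, for every $e$. Also $t^6(2-\|p\|_\infty)\ge t^6$ there.

For $p\notin\Omega$, let $e$ be an edge met by the segment from the origin to $p$. Then $\lambda_e(p)<0$ and $\operatorname{dist}(p,e)=O(|\lambda_e(p)|)$. This proves (a).

Part (b) holds because the edge terms are $O(t^3\|p\|_\infty)$ in that range. For (c), if $e'\ne e$, then $\lambda_{e'}-\lambda_e=\Omega(t^{-2})$ at the points in question, while $h_{e'}-h_e=O(1)$. ∎

Fix an edge $e_0$ in the half-plane $x>0$. The *ring* is the closure of
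$$\{(p,\xi):\ p\in[-3,3]^2\setminus(\Omega\cup\Gamma_{e_0}),\ F(p)\le\xi\le G(p)\}.$$
It has $\Theta(t)$ faces. The slit $\Gamma_{e_0}$ makes it a topological ball.

**Lemma 4.** *Let $P$ be a polyhedron that coincides, near the rim, with the closure of the complement of the ring. In every convex decomposition of $P$, at least $\Omega(t/\log t)$ pieces meet the rim.*

*Proof.* By Lemma 3(c), near the midpoint of a rim edge over $e\neq e_0$, the ring is a wedge with dihedral angle less than $\pi$. So $P$ is not locally convex there, and at least two pieces contain the midpoint. Walk along these $12t-1$ edges. For each, record a piece that contains its midpoint and differs from the previous entry.

Two distinct pieces are weakly separated by a nonzero affine function $\psi$. The rim vertices lie on the curve $(\cos\theta,\ \sin\theta/\sqrt3,\ -2\cos2\theta)$. On this curve $\psi$ is a nonzero trigonometric polynomial of degree at most two, so it has at most four zeros.

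If $\psi$ vanishes somewhere on a rim edge, it also vanishes on the corresponding closed arc of the curve. Hence $\psi$ has zeros on at most eight edges. Each step of an alternation between the two pieces spans such an edge, and each edge is spanned by at most two steps. So our sequence has no alternation of length 18.

Szemerédi [18] proved that a sequence over $k$ symbols, with no equal neighbors and no alternating subsequence of a fixed length, has length $O(k\log^*k)$. The lemma follows. ∎

### 2.3 The Reduction

**Lemma 5.** *In time polynomial in $t$, we can construct a polyhedron $P$ that is homeomorphic to a ball and has $\Theta(mt^4)$ faces, such that (a) if $\Phi$ is satisfiable, then $K(P)=O(m^3t^3)$, and (b) otherwise, $K(P)=\Omega(t^4/\log t)$.*

The proof has three steps. We first build $P$. We then turn a satisfying assignment into a small decomposition, and finally read a satisfying assignment from any small decomposition.

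**Step 1:** For each clause $L_1\vee L_2\vee L_3$, introduce new variables $A_1,\dots,A_4$. Replace the clause by the *major clause* $A_1\vee A_2\vee A_3\vee A_4$ and the four *links*
$$\neg A_1\vee L_1,\qquad \neg A_2\vee L_2,\qquad \neg A_3\vee L_3,\qquad \neg A_4\vee L_3.$$
If the new formula is satisfiable, so is $\Phi$. Conversely, a satisfying assignment of $\Phi$ extends to one in which each major clause has $A_1\vee A_2\vee(A_3\wedge A_4)$ true. From now on, "clause" means a major clause or a link.

An original variable has a trace of direction $d_0$ through its anchor. The variable $A_i$ has a trace of direction $d_i$ through the anchor of the original clause.

Let $J(x,y)=(-y,x)$. We create the following grids, each with a frame $(a,b,c)$.

- *A variable with trace direction $d$.* The base point is a point of the trace, distinct from all other base points. The frame is $a=(d,-1)$, $b=(d,1)$, $c=(Jd,0)$. The directions are $a$ and $b$.
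- *A link with trace directions $d,d'$.* The base point is the crossing of the two traces. The frame is $a=(d,0)$, $b=(d',0)$, $c=(0,0,1)$. The directions are $a$ and $b$.
- *A major clause.* The base point is the anchor. The frame is $a=(d_1,0)$, $b=(d_2,0)$, $c=(0,0,1)$. The directions are $(d_i,0)$ for $1\le i\le4$.

A *layer* of a grid is a plane through one of its ports, spanned by $a$ and $b$. Near a layer we use coordinates $(p,\xi)$ in the frame $(a,b,c)$, with the origin at a port. In these coordinates $a=u_1$ and $b=u_2$. For a major clause, $(d_3,0)=u_3/2$ and $(d_4,0)=u_4/2$.

We now bend each layer into a saddle $\xi=H(p)$. For a variable $X$ with trace direction $d$, put
$$s(q)=\frac{\langle q,d\rangle}{|d|^2},\qquad r(q)=\frac{\langle q,Jd\rangle}{|d|^2}.$$
A layer of $X$ is a vertical plane $r=r_0$, and we set $H=\kappa z\,s(q)$. In frame coordinates, the quadratic part of $H$ is $\kappa(y^2-x^2)$. The *elevation* of a point over this saddle is
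$$\eta(q,z)=\xi-H=r(q)-r_0-\kappa z\,s(q).$$

For a major clause, let $v=g/10$. For a link, let $v=(\pm d\pm d')/10$. Choose the signs so that, for each variable $X$ of the clause, the number $\alpha=r(v)$ is negative if $X$ occurs positively and positive if it occurs negated. For major clauses this already holds. In all cases
$$1/100\le|\alpha|\le2/5.$$
Move the clause's layer at height $z$ within itself by the *twist*
$$q\mapsto(I+\kappa zJ)(q+\kappa v),$$
carrying its ports and frame along. Then set $H=\kappa'(6y^2-2x^2)$.

For every grid, the quadratic part of $H$ is negative on its directions among $u_1,u_3$ and positive on its directions among $u_2,u_4$.

The twist makes the clause lines follow the saddles of the variables. Take a line of a clause that lies in the layer $r=r_0$ of one of its variables. We have $r(Jq)=s(q)$ and $s(Jq)=-r(q)$. So the twisted image of a point $(q,z)$ on this line has elevation exactly
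$$\kappa\alpha+\kappa^2z^2\,r(q+\kappa v).$$
Hence every point with coordinates $O(t)$ that is within $O(\kappa't^2)$ of the twisted line satisfies
$$\eta/\kappa=\alpha+O(t^{-18}). \tag{2}$$

Let a port $\nu$ have position $p_\nu$ in its layer, and let $T_\nu$ be the affine function tangent to $H$ at $p_\nu$. Place a copy of the ring at $\nu$ by the affine map
$$(p,\xi)\mapsto\big(p_\nu+wp,\ T_\nu(p_\nu+wp)+\rho\,\xi\big). \tag{3}$$
The copy lies within $O(\kappa t^2)=o(R^2)$ of the port's original position, and its rim is the core. The screens stay at the original positions. Throughout, "lines" still refers to the lines of Section 2.1.

The ring's lead starts at the image of $((-3,2),0)$ and continues along the image of the direction $((-3,2),0)$. At $(-3,2)$, each $|\ell_i|$ exceeds its maximum on $\Omega$. So the lead avoids the images of all $u_i$-strips.

Wire the rings and plates of each column to one bus, and extend this bus to the top face of the cube $[-10,t+10]^3$. Let $P$ be the closure of the cube minus all rings, plates and rods. We have removed disjoint polyhedral balls, each meeting the boundary of the cube in a disc, so $P$ is a ball. It has $\Theta(t)$ faces per port. Its coordinates are rationals with $O(\log t)$ bits.

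**Step 2:** Suppose that $\Phi$ is satisfiable, and take the extended assignment from Step 1. Choose an option for every grid:

- A variable uses option 1 if it is false, and option 2 if it is true.
- A clause uses an option all of whose directions belong to true literals. For a link, this is option 1 or 2.

For the chosen interface $\zeta$, put $f^-=\min(F,\zeta)$ and $f^+=\max(G,\zeta)$. By Lemma 3(a), both equal $\zeta$ on $\Omega$. Outside $\Omega$ they equal $F$ and $G$, respectively.

Take a line in the lower direction of its grid's option. In the layer, sweep $p_\nu+w\Omega$ along this line, and cut the resulting band off a quarter step beyond the first and last ports. The *lower tunnel* is the set of points over this band with
$$-c_1\kappa_St^2\ \le\ \xi\ \le\ \min_\nu\Big[T_\nu(p)+\rho f^-\!\Big(\frac{p-p_\nu}{w}\Big)\Big]. \tag{4}$$
Here $\nu$ ranges over the ports of the line, and $c_1$ is a large constant. The scale $\kappa_S$ is $\kappa$ for a variable and $\kappa'$ for a clause. *Upper tunnels* are defined symmetrically, with a maximum and $f^+$.

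All ports of a line induce the same strips on its band. On each strip, $f^-$ is concave for a lower tunnel and $f^+$ is convex for an upper one. So every tunnel splits into $O(t)$ convex slices, for a total of $O(mt^3)$ slices.

Next we locate the minimum in (4). Let $Q$ be the quadratic part of $H$. Then
$$T_\nu(p)=H(p)-Q(p-p_\nu),$$
and $Q\le-\Omega(\kappa_S)$ on a step along the line. The terms involving $\rho$ are $O(\rho t^7/w)=o(\kappa')$. So the minimum is always attained by one of the two nearest ports, and over $p_\nu+w[-3,3]^2$ it is attained by $\nu$. The same holds for the maximum in an upper tunnel.

Every tunnel lies in $P$. It stays within $O(\kappa t^2)$ of its line, so it avoids the plates, arcs, buses and the gadgets of ports off the line. It avoids the leads on its line by Step 1. It passes its own rings because $f^-\le F$ and $f^+\ge G$.

We claim that the tunnels have disjoint interiors. By Lemma 1, only two cases need attention.

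- *Two tunnels of one grid.* Their lines can meet only in option 3, where a row and a column of a layer cross at a port. There the tunnels are separated, because $f^-\le f^+$.
- *A tunnel of a clause and a tunnel of one of its variables $X$, along the same layer of $X$.* The literal of $X$ in the clause is true. Suppose that it is positive. By (2), the clause tunnel has elevation at most $-\kappa/200$. The variable $X$ is true, so its tunnels are upper tunnels. The heights $z_S$ differ by $o(1)$. Hence, at the height of the clause tunnel, a tunnel of $X$ is within $o(1)$ of one of its own ports. Its elevation there is at least $-o(\kappa)$, so the two tunnels are disjoint. A negated literal is symmetric.

It remains to fill the rest of $P$. Let $B_\nu$ be the image under (3) of $[-3,3]^2\times[-t^7,t^7]$. In the aperture's coordinates, $P\cap B_\nu$ consists of three parts: the region $\xi\le f^-$, the region $\xi\ge f^+$, and the slit.

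If the option has no lower direction, the first region is convex. Otherwise the lower tunnel covers its part over the band. On either side of the band we have $f^-=F$, which leaves two convex pieces. The second region is handled in the same way. The slit needs $O(1)$ pieces by Lemma 3(c).

Outside the boxes $B_\nu$, each tunnel is bounded by $O(1)$ planes per unit length. This follows from Lemma 3(b) and the location of the minimum in (4). So within any unit cube, the part of $P$ outside all tunnels and boxes is a union of cells in an arrangement of $O(m)$ planes. It needs $O(m^3)$ convex pieces. Summing over the $O(t^3)$ unit cubes proves (a).

**Step 3:** By Lemmas 4 and 2, there is a constant $c_2>0$ with the following property. Any decomposition with fewer than $c_2t^4/\log t$ pieces threads all ports of some index $j$.

For each grid, fix a piece that threads its port of index $j$. Declare a variable false if its piece runs along $a$, and true if it runs along $b$. The piece of a clause runs along the trace of one of its variables $X$. We show that the corresponding literal is true.

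Suppose instead that $X$ occurs positively and is false. Let $C$ be the piece of $X$, and let $C'$ be the piece of the clause. They are distinct by Lemma 2(a). Let the port of $X$ with index $j$ have height $z_0$ and $s$-coordinate $s_0$, and lie in the layer $r=r_0$. Let $z_*$ be the height of the clause's port of index $j$, and put $\delta=z_*-z_0=O(mt^{-2})$.

We use the affine coordinates
$$Y=z-z_*,\qquad E=\frac{r-r_0}{\kappa}-z_*s-(z-z_*)s_0,\qquad V=(s-s_0)+(z-z_0).$$
Note that $E=\eta/\kappa+(z-z_*)(s-s_0)$.

The port of $X$ that lies $i$ steps along $a$ has $z=z_0-i$ and $s=s_0+i$. On the saddle it has $\eta=0$. Hence it satisfies
$$V=0,\qquad Y=-i-\delta,\qquad E=-Y(Y+\delta).$$
Its rim differs from this point by $O(w/\kappa)$ in the new coordinates. Up to that error, $C$ contains a triangle inscribed in this parabola, with vertices at $i=0$, at some $i\ge1$, and at some $i\le-1$.

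The chord of the parabola between $Y_1$ and $Y_2$ has $E=Y_1Y_2$ at $Y=0$. So the triangle's section at $Y=0$ extends down to $E\le-1+o(1)$ and up to $E\ge-O(|\delta|t)=-o(1)$. Its sides have slopes $O(t)$. Since $-2/5\le\alpha\le-1/100$, the point $(Y,E)=(0,\alpha)$ lies inside the triangle, at distance $\Omega(1/t)$ from its boundary.

The piece $C'$ contains a segment between rims on opposite sides of its port. By (2), both endpoints have $(Y,E)=(0,\alpha)+O(t^{-18})$. The two ports of index $j$ are within $1/10$ of each other, so one endpoint has $V\le-1/2$ and the other has $V\ge1/2$. All errors are negligible against the margin $\Omega(1/t)$. Hence the segment crosses the triangle transversally, at a point in the relative interior of both.

The pieces $C$ and $C'$ are weakly separated by a plane. This plane contains the crossing point, and therefore contains both the triangle and the segment. That contradicts transversality.

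If $X$ occurs negated and is true, then $C$ runs along $b$. Use $V=(s-s_0)-(z-z_0)$ instead. The parabola becomes $E=Y(Y+\delta)$, we have $\alpha>0$, and the same argument applies.

Every clause thus has a true literal, so $\Phi$ is satisfiable. This proves (b) and finishes the proof of Lemma 5. ∎

Taking $t=m^{c}$, for a sufficiently large integer $c=c(\varepsilon)$, gives our first result.

**Theorem 1.** *Fix $0<\varepsilon<1/8$. Given a polyhedron $P$ with $n$ faces that is homeomorphic to a ball and has rational coordinates of $O(\log n)$ bits, it is NP-hard to distinguish $K(P)\le n^{3/4+\varepsilon}$ from $K(P)\ge n^{1-\varepsilon}$. Consequently, convex decomposition in $\mathbb R^3$ is NP-hard to approximate within $n^{1/4-\varepsilon}$, for every $\varepsilon>0$.*

## 3 Surface Approximation

We reuse the ports, screens and wiring of Section 2.1. A separating surface need not fill space, so a simpler gadget suffices and the layers need no bending.

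### 3.1 Construction of the Polyhedra

We work directly with $\Phi$ and create three kinds of grids.

- A variable $X$ has two traces through its anchor, with directions $d_0$ and $d_4$. They are named $X$ and $\neg X$. Its grid is based at the anchor and has slope 1 over both traces.
- A clause has three traces through its anchor, with directions $d_1,d_2,d_3$. Its grid is based at the anchor and has slope 1 over all three.
- The $i$-th literal $L$ of a clause has a *link* grid. It is based at the crossing of the clause's $i$-th trace with the trace named $L$, and has slope 0 over both.

A *selection* picks one of these traces for each grid. It is *valid* if no trace is picked both by a grid of slope 1 and by a grid of slope 0.

**Lemma 6.** *A valid selection exists if and only if $\Phi$ is satisfiable.*

*Proof.* Given a satisfying assignment, let each variable pick the trace of its false literal. Let each clause pick its $i$-th trace, for some $i$ such that its $i$-th literal is true. The link of that literal picks the literal's trace. Every other link picks its clause's trace. This selection is valid.

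Conversely, given a valid selection, declare the literal picked by each variable to be false. If a clause picks its $i$-th trace, the $i$-th link must pick the literal's trace. The variable then cannot pick that trace, so the literal is true. ∎

At each port take the plane spanned by $(g,0)$ and $(0,0,1)$, with both vectors scaled by $w$. This plane is transversal to all lines. Draw two interlocking combs in it:
$$\text{red}=\big([-3,-2]\times[0,4t]\big)\ \cup\ \bigcup_{i=0}^{t-1}\,[-3,1]\times[4i,4i+1],$$
$$\text{blue}=\big([2,3]\times[0,4t]\big)\ \cup\ \bigcup_{i=0}^{t-1}\,[-1,3]\times[4i+2,4i+3].$$
Thicken both by $\rho$ on each side of the plane. The core of the port is the vertical segment $\{0\}\times[0,4t]$. The red lead leaves the back of the red comb in direction $-g$, and the blue lead leaves the back of the blue comb in direction $g$.

In each column, wire the blue combs and the plates to one bus, which runs up to the top of $[-10,t+10]^3$. Let $B$ be the closure of this cube minus these obstacles. Wire the red combs to the other bus, which runs down to the slab $[-5,t+5]^2\times[-5,-4]$. Let $A$ be the union of the slab, the red combs and their rods.

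Both $A$ and $B$ are balls, and $A\subset\operatorname{int}B$. Together they have $\Theta(mt^4)$ faces.

### 3.2 The Size of a Separating Surface

**Lemma 7.** *If $\Phi$ is satisfiable, there is a solution with $O(mt^3)$ triangles. Otherwise, every solution has $\Omega(t^4)$ triangles.*

*Proof.* Take a valid selection, and consider each line of a grid in the direction that the grid picked. Take the $\ell_\infty$-neighborhood of radius $1/4$ of the planar red comb, in the coordinates above. Sweep it along the line, from a quarter step before the first port to a quarter step after the last.

The resulting prism has $O(t)$ vertices. It contains the red combs on its line and avoids the blue ones, since $\rho=o(w)$. It also avoids all other obstacles of $B$. By Lemma 1 and validity, the prisms are pairwise disjoint.

Let $Z$ be the union of $A$ and these $O(mt^2)$ prisms. The teeth of the combs are hidden inside the prisms, and each red lead leaves its prism through the flat back face. So $\partial Z$ has $O(t)$ edges per prism and $O(1)$ edges per port. It can be triangulated with $O(mt^3)$ triangles.

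Now let $Z$ be any solution. Each core passes alternately through the interior of $A$ and the exterior of $B$. Hence $\partial Z$ meets it in each of the $2t-1$ closed gaps between consecutive teeth. No triangle meets two gaps, as it would then pass through the interior of a tooth.

Suppose that there are fewer than $(2t-1)t^3/2$ triangles. By Lemma 2, all ports of some index are threaded. Let each grid pick the trace followed by a triangle that threads its port of this index. We claim that this selection is valid.

Suppose that a grid of slope 1 and a grid of slope 0 pick the same trace. Their triangles are distinct by Lemma 2(a). Each contains a segment between cores on opposite sides of its port. The cores are vertical, so both segments lie exactly in one vertical plane. They are within $O(wt)$ of their lines, have slopes $1+o(1)$ and $o(1)$, and extend at least one step on each side of their ports. The two ports are within $1/10$ of each other. Hence the segments cross at a point interior to both.

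Two triangles of a triangulated surface intersect in a common face. A face that contains an interior point of a segment of the triangle contains the whole segment. So the common face contains both crossing segments and is two-dimensional, which is impossible for distinct triangles.

The selection is therefore valid, and $\Phi$ is satisfiable by Lemma 6. ∎

Choosing $t$ as before gives our second result.

**Theorem 2.** *Fix $0<\varepsilon<1/8$. Let $A\subset\operatorname{int}B$ be polyhedra with $n$ faces in total, both homeomorphic to a ball. It is NP-hard to distinguish whether the surface approximation problem has a solution with at most $n^{3/4+\varepsilon}$ triangles, or needs at least $n^{1-\varepsilon}$. Consequently, the problem is NP-hard to approximate within $n^{1/4-\varepsilon}$, for every $\varepsilon>0$.*

## 4 Discussion

We do not know whether the exponent $1/4$ is optimal for either problem. In our instances it comes from $t^3$ ports of complexity $t$, served by $t^2$ lines.

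Two variants are not covered by our proofs. The small surfaces in Section 3 have high genus, so Theorem 2 does not apply when the output must be a sphere. The slices in Section 2 have many faces, so Theorem 1 does not apply to partitions into tetrahedra. Can either variant be approximated within a polylogarithmic factor?

Finally, our reductions use the third dimension to let most lines pass one another freely. They do not settle whether the planar problems of [4] have polynomial-time approximation schemes.
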